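\documentclass{amsart}
\usepackage{amssymb,microtype,fullpage,hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ok}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\B}{\mathrm B}
\newcommand{\N}{\mathrm N}
\newcommand{\n}{\mathrm n}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

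\title[A short proof of strong limit multiplicity]{A short proof of strong limit multiplicity for arithmetic hyperbolic surfaces and $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fr\k{a}czyk's bound on the geometric side of the trace formula for arithmetic lattices in $\PGL(2,\R)$ and $\PGL(2,\CC)$. The range of test functions and the exponent $11/12$ of the covolume are the same, and the saving in the discriminant of the trace field improves from $\Delta_k^{-4/9}$ to $\Delta_k^{-1/2}$. Squaring moves the problem to the norm one group of a maximal quaternion order. There it is settled by Siegel's mean value argument, a Vandermonde determinant, and an elementary bound on character ratios that is proved in the same way at every prime.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G=\PGL(2,\K)$, with $\K=\R$ or $\CC$, act on the hyperbolic space $\mathbb H^2$ or $\mathbb H^3$, and fix a Haar measure on $G$. The elements that move the base point by at most $R$ form the set
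$$\B(R):=\{g\in G\mid \tr(g^*g)\leq (e^R+e^{-R})|\det g|\}.$$
Denote by $W$ the set of regular semisimple elements of $G$ of infinite order. Our purpose is to give a simple proof of the following estimate. With $4/9$ in place of the exponent $1/2$, it is the main theorem of Fr\k{a}czyk's paper \cite{Fra}.

\begin{theorem}\label{thm:Main}
There is an absolute constant $0<\eta<1/2$ such that the following holds. Let $\Gamma\subset G$ be an arithmetic lattice, $k$ its invariant trace field, and $C>0$. If $f\in C_c(G)$ is supported in $\B(\eta[k:\Q]+C)$ and $\|f\|_\infty\leq 1$, then
$$\left|\sum_{[\gamma]\subset\Gamma\cap W}\Vol(\Gamma_\gamma\backslash G_\gamma)\int_{G_\gamma\backslash G}f(g^{-1}\gamma g)\,dg\right|\ll_C
\begin{cases}
\Vol(\Gamma\backslash G)\,\Delta_k^{-1/2}&\text{for every such }\Gamma,\\
\Vol(\Gamma\backslash G)^{11/12}\Delta_k^{-1/2}&\text{if $\Gamma$ is congruence.}
\end{cases}$$
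\end{theorem}

The lattice may have torsion and need not be co-compact. By the usual unfolding, the left hand side is at most
\begin{equation}\label{eq:I}
I(\Gamma,R):=\int_{\Gamma\backslash G}\left|\{\gamma\in\Gamma\cap W\mid g^{-1}\gamma g\in\B(R)\}\right|dg,\qquad R=\eta[k:\Q]+C,
\end{equation}
and this is the quantity we shall bound. If $\Gamma$ is torsion-free and co-compact, the integrand is at least $1$ on the $R$-thin part, so the volume of the thin part obeys the same bounds. For the applications to limit multiplicities, triangulations and Betti numbers we refer to \cite{Fra}.

\subsection{Comparison with previous work}
Power savings for the congruence subgroups of one fixed lattice were obtained by Abert \emph{et al.}\ \cite{7Sam} and by Finis and Lapid \cite{FiLa}. Raimbault \cite{Raim} and Matz \cite{Matz} treated families of lattices whose trace fields have bounded degree. Fr\k{a}czyk \cite{Fra} was the first to remove the restriction on the degree. Later, Fr\k{a}czyk, Hurtado and Raimbault proved, for every semisimple Lie group, that the $\eta[k:\Q]$-thin part takes up a proportion at most $e^{-c[k:\Q]}$ of the volume \cite{FHR1}, and that congruence quotients converge in the sense of Benjamini and Schramm \cite{FHR2}. These two results do not save a power of the volume, and we know of no proof of the estimate of \cite{Fra} other than the original one.

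Several ideas below come from \cite{Fra}. Conjugacy classes are grouped by their eigenvalues, and the presence of an eigenvalue of small height forces $k$ to have few primes of small norm. The dependence on the level is studied through the permutation character. The proof ends with a convexity bound for an $L$-value, Borel's volume formula and Odlyzko's discriminant bound. The simplification comes from four changes.
\begin{enumerate}
\item We replace $\gamma$ by $\gamma^2$, which lifts to the norm one group of a maximal order. This makes the classification of maximal compact subgroups of the adjoint group unnecessary, together with their class groups and covolumes.
\item We count elements of a given trace by the mean value argument of Siegel and Weil \cite{Weil,Ono2}. Orbital integrals become volumes of subsets of a quadric, which are bounded by projecting to a plane. Bruhat--Tits trees and Dobrowolski's theorem are not needed.
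\item We bound the character \emph{ratios} directly, using two identities between quaternions (Lemma \ref{lem:Ratio}). This replaces the character bounds obtained from Weyl's integration formula, the twist representation zeta functions, Carayol's dimension formula, and the estimates for abelianizations, class numbers and regulators in \cite{Fra}.
\item We count the possible eigenvalues by showing that they are well separated in $\CC$. This replaces quantitative equidistribution and the Kabatjanskii--Levenstein bound.
\end{enumerate}
Some of the tools are old. The character sum in Section \ref{sec:NA} is of the kind used by Diaconis and Shahshahani \cite{DS}. Restricting a representation to an abelian congruence quotient is a standard step in the Clifford theory of compact $p$-adic groups \cite{Shal}. The determinant in Lemma \ref{lem:Vandermonde} comes from the literature on Lehmer's problem and on algebraic numbers close to $1$; see \cite{CS,MW} and the survey \cite{Amo}.

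Beyond textbook material, we quote three classical results: the Tamagawa numbers \eqref{eq:Tamagawa}, Borel's formula \eqref{eq:Borel}, and Odlyzko's bound \eqref{eq:Odlyzko}. No statement of \cite{Fra} is used.

\subsection{Outline of the paper}
Section \ref{sec:Background} contains the passage to the norm one group and the choice of measures. In Section \ref{sec:Units} we show that the number of relevant traces, and the arithmetic invariants attached to them, are at most $e^{\varepsilon[k:\Q]}$ up to a constant. In Section \ref{sec:Trace} we bound the contribution of one trace by a product of three factors. The non-Archimedean factor is estimated in Section \ref{sec:NA} and the other two in Section \ref{sec:Arch}. Theorem \ref{thm:Main} is proved in Section \ref{sec:Proof}.

\subsection{Notation}
\begin{itemize}
\item $k$ is a number field of degree $d$, with ring of integers $\ok_k$, absolute discriminant $\Delta_k$, zeta function $\zeta_k$, adeles $\A$ and finite adeles $\A_f$;
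\item $\nu$ is a place of $k$ and $|\cdot|_\nu$ is its normalized absolute value;
\item $\p$ is a finite place, with valuation ring $\ok_\p\subset k_\p$, uniformizer $\varpi$ and residue field $\F_q$;
\item $M(\alpha)=\prod_z\max\{1,|z|\}$, with $z$ running over the conjugates of $\alpha$, is the Mahler measure of an algebraic integer $\alpha$, and $h(\alpha)=\log M(\alpha)/[\Q(\alpha):\Q]$ is its Weil height;
\item $\bar x$, $\tr x$ and $\n(x)$ are the conjugate, reduced trace and reduced norm of a quaternion, $[x,y]=xy-yx$, and a superscript $1$ denotes the group of elements of norm one;
\item $\Irr K$ is the set of classes of continuous irreducible complex representations of a profinite group $K$;
\item implied constants are absolute unless a subscript indicates otherwise.
\end{itemize}

\section{Background}\label{sec:Background}

\subsection{Quaternion algebras}\label{sec:Quat}
Our references are \cite{MaRe,Voight}. Let $k$ be a number field with a place $\nu_1$ such that $k_{\nu_1}=\K$. Let $A$ be a quaternion algebra over $k$ that is split at $\nu_1$ and ramified at the other Archimedean places, which are therefore real. We view $k$ inside $\K$ and $A$ inside $M(2,\K)$. Put $\iota=\iota_\p=1$ if $A$ is ramified at $\p$ and $\iota=0$ otherwise, and let $N_A:=\prod_\p q^{\iota}$.

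Let $\cO\subset A$ be a maximal order. Its completion $\cO_\p$ is isomorphic to $M(2,\ok_\p)$ or is the valuation ring of a division algebra. In both cases it has the following properties.
\begin{itemize}
\item It contains the integers of the unramified quadratic extension of $k_\p$. Hence $\tr\cO_\p=\ok_\p$, $\n(\cO_\p^\times)=\ok_\p^\times$ and $\n(1+\varpi^n\cO_\p)=1+\varpi^n\ok_\p$ for $n\geq1$.
\item The proportion of units in $\cO_\p$ is at least $(1-q^{-1})(1-q^{-2})\geq 3/8$.
\item The dual lattice $\cO_\p^\#$ for the pairing $\tr(yz)$ is an $\cO_\p$-bimodule, and $\cO_\p\subset\cO_\p^\#\subset\varpi^{-\iota}\cO_\p$.
\end{itemize}
Write $K_\p:=\cO_\p^1$ and $K:=\prod_\p K_\p$. For an open subgroup $V\subset K$ put $\Lambda_V:=A^1\cap V\subset\SL(2,\K)$.

\subsection{Congruence lattices}
A lattice $\Gamma\subset G$ is \textbf{arithmetic} if, after conjugation, it is commensurable with the image of $\cO^1$ for some $k,A,\cO$ as above. The field $k$ is then its invariant trace field. The lattice is \textbf{congruence} if moreover it contains the image of $\cO^1\cap(1+m\cO)$ for some integer $m\geq1$. Neither condition depends on the choice of $\cO$ in $A$. Conjugation does not change \eqref{eq:I}, so we assume that it has been carried out.

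\begin{lemma}\label{lem:Square}
Let $\Gamma$ be arithmetic. One can choose $\cO$ and an open subgroup $V\subset K$ so that:
\begin{enumerate}
\item there is an injection $\gamma\mapsto x_\gamma$ from $\Gamma\cap W$ to $\Lambda_V$ such that $x_\gamma$ is a lift of $\gamma^2$;
\item if $\Gamma$ is congruence, then it contains the image of $\Lambda_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the preimage of $\Gamma$ in $A^1$. It is commensurable with $\cO^1$, so $\Lambda\cO$ spans an $\ok_k$-lattice in $A$. The left order of this lattice contains $\Lambda$. After changing $\cO$ we may therefore assume that $\Lambda\subset\cO^1$. If $\Gamma$ is congruence, then $\Lambda=\Lambda_V$, where $V$ is the product of $\Lambda$ with a small principal congruence subgroup of $K$. Otherwise take $V=K$.

Each $\gamma\in\Gamma$ normalizes a finite index subgroup of $\cO^1$, and hence its $k$-span, which is $A$. By the Skolem--Noether theorem $\gamma$ has a lift $y\in A^\times$. Put $x_\gamma:=y^2/\n(y)\in\Lambda$. Then $1+x_\gamma=\tr(y)y/\n(y)$. For $\gamma\in W$ we have $\gamma^2\neq1$, that is $\tr y\neq0$, so $\gamma$ is recovered as the class of $1+x_\gamma$.
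\end{proof}

\subsection{Volume conventions}\label{sec:Volumes}
We give $\R$ the Lebesgue measure, $\CC$ twice the Lebesgue measure, and $k_\p$ the Haar measure in which $\ok_\p$ has mass $1$. The measure $dx$ on $A_\nu$ is the product measure on $M(2,\K)$, four times the Lebesgue measure on Hamilton's quaternions, and gives mass $1$ to $\cO_\p$ at finite places. The covolumes of $k$ in $\A$ and of $A$ in $A\otimes_k\A$ are then $\Delta_k^{1/2}$ and $\Delta_k^2N_A$. These are the square roots of the absolute discriminants of $\ok_k$ and $\cO$ over $\mathbb Z$.

For $t\in k$ with $t^2\neq4$ consider the smooth quadric
$$\bX=\bX_t:=\{x\mid \tr x=t,\ \n(x)=1\}.$$
On $\bX(k_\nu)$ we have the fibre measure $m_\nu:=dx/(d\tr\,d\n)$, which is invariant under conjugation by $A_\nu^\times$. We regard it as a measure on $A_\nu$. Explicitly, choose affine coordinates $z_1,z_2,z_3$ on the hyperplane $\tr x=t$ in which $dx/d\tr=dz_1dz_2dz_3$. Then
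\begin{equation}\label{eq:Fibre}
m_\nu=\frac{dz_2\,dz_3}{|\partial\n/\partial z_1|_\nu}\quad\text{where }\partial\n/\partial z_1\neq0,
\end{equation}
and on this part of $\bX(k_\nu)$ the projection to $(z_2,z_3)$ is at most two-to-one. The same holds after permuting the coordinates.

Let $\bH$ be the algebraic group with $\bH(k)=A^1$. Let $\bT$ be the norm one torus of a quadratic field extension of $k$ with quadratic character $\chi$. For non-zero invariant volume forms $\omega_\bH,\omega_\bT$ over $k$, the Tamagawa measures on $\bH(\A)$ and $\bT(\A)$ are
$$\Delta_k^{-3/2}\prod_\nu|\omega_\bH|_\nu\qquad\text{and}\qquad \frac{\Delta_k^{-1/2}}{L(1,\chi)}\prod_{\nu\mid\infty}|\omega_\bT|_\nu\prod_\p\frac{|\omega_\bT|_\p}{1-\chi(\p)/q}.$$
By \cite[Chapter III]{Weil} and \cite{Ono1},
\begin{equation}\label{eq:Tamagawa}
\Vol(\bH(k)\backslash\bH(\A))=1,\qquad \Vol(\bT(k)\backslash\bT(\A))=2.
\end{equation}
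Finally, by Borel's formula (\cite{Borel}, \cite[\S11.1]{MaRe}), the covolume of the image of $\cO^1$ in $G$ is a constant depending only on the Haar measure of $G$ times
\begin{equation}\label{eq:Borel}
\Delta_k^{3/2}\zeta_k(2)(2\pi)^{-2d}\prod_{\iota_\p=1}(q-1).
\end{equation}

\section{Units of small height and consequences}\label{sec:Units}

Let $\cT=\cT(k,R)$ be the set of $t\in\ok_k$ such that $|t|_\nu\leq2$ at every Archimedean place $\nu\neq\nu_1$, and $t=\lambda+\lambda^{-1}$ for some $\lambda\in\CC$ with $1<|\lambda|\leq e^R$. For $t\in\cT$ we write
$$l:=k(\lambda),\qquad\delta:=t^2-4,\qquad D(t):=\max\{1,|\delta|_{\nu_1}\}\prod_{\nu\mid\infty,\ \nu\neq\nu_1}|\delta|_\nu\ \geq\ |\N_{k/\Q}(\delta)|.$$
The number $\lambda$ is a unit, and every embedding of $l$ that does not lie over $\nu_1$ sends it to the unit circle. By the product formula $\lambda\notin k$. So $l/k$ is quadratic, and exactly $[\K:\R]$ embeddings of $l$ send $\lambda$ outside the closed unit disc. It follows that
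\begin{equation}\label{eq:Height}
h(\lambda)\leq R/d\qquad\text{and}\qquad[l:\Q(\lambda^m)]\leq2\quad\text{for all }m\geq1.
\end{equation}

\begin{proposition}\label{prop:Small}
For every $\sigma>1$ and $\varepsilon>0$ there is $0<\eta<1/2$ such that, if $C\geq1$, $R=\eta d+C$ and $\cT\neq\emptyset$, then
$$\Xi:=\max\Big\{e^R,\ \max_{t\in\cT}D(t),\ \zeta_k(\sigma),\ |\cT|\Big\}\ll_{C,\sigma,\varepsilon}e^{\varepsilon d}.$$
\end{proposition}

We deduce all of these bounds from a single inequality.

\begin{lemma}\label{lem:Vandermonde}
Let $\alpha$ be an algebraic integer of degree at most $n$, and let $S$ consist of all but at most four of its conjugates. If $n\to\infty$ and $\log M(\alpha)=o(n)$, then $\prod_{z\in S}|1-z|\leq e^{o(n)}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:Small}]
It suffices to show that $\Xi\leq e^{o(d)}$ along any sequence of pairs $(k,R)$ with $\cT\neq\emptyset$, $R\geq1$ and $R/d\to0$. Indeed, this gives an $\eta$ such that $\Xi\leq e^{\varepsilon d}$ whenever $1\leq R\leq2\eta d$, which covers $d\geq C/\eta$. For $d<C/\eta$ we have $R<2C$, $D(t)\leq4^de^{4R}$ and $\zeta_k(\sigma)\leq\zeta(\sigma)^d$, and $|\cT|$ is bounded by Northcott's theorem.

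Consider such a sequence, so that $d\to\infty$ and $e^R=e^{o(d)}$. Fix $m\geq1$. For $t\in\cT$ apply Lemma \ref{lem:Vandermonde} to the conjugates of $\lambda^m$ on the unit circle, with $n=2d$. There are at most four other conjugates, each of modulus at most $e^{mR}$. In view of \eqref{eq:Height} we get
\begin{equation}\label{eq:Norms}
\prod_{\tau\colon l\to\CC,\ \tau\nmid\nu_1}|1-\tau(\lambda)^m|\leq e^{o(d)}\qquad\text{and}\qquad 1\leq|\N_{l/\Q}(1-\lambda^m)|\leq e^{o(d)}.
\end{equation}

\textbf{Step 1.} Since $\delta=(1-\lambda^2)^2/\lambda^2$, the case $m=2$ of \eqref{eq:Norms} gives $D(t)\leq e^{o(d)}$.

\textbf{Step 2.} Let $a_q$ be the number of primes of $k$ of norm $q$. A prime of $l$ above one of them has norm $q$ or $q^2$, so it divides $1-\lambda^{q^2-1}$. By \eqref{eq:Norms}, $a_q=o(d)$ for each fixed $q$. Also $a_q\leq d$. By dominated convergence, $\log\zeta_k(\sigma)\leq2\sum_qa_qq^{-\sigma}=o(d)$.

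\textbf{Step 3.} Let $\lambda,\lambda'$ correspond to distinct elements of $\cT$. The unit $\alpha=\lambda/\lambda'\neq1$ has degree at most $4d$ and height at most $2R/d$. The norm of $1-\alpha$ is a non-zero integer. Applying Lemma \ref{lem:Vandermonde} to the conjugates other than $\alpha$ itself, we find that $|\lambda-\lambda'|\geq|1-\alpha|\geq e^{-o(d)}$. All the $\lambda$ lie in a disc of radius $e^R$, so $|\cT|\leq e^{o(d)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Vandermonde}]
Write $M=M(\alpha)$, and let $v$ be the product of $|z-z'|$ over the unordered pairs of distinct elements of $S$. The same product over all conjugates is at least $1$. It has at most $4n$ more factors, each at most $2M$, so $v\geq(2M)^{-4n}$.

Let $1\leq j\leq n$. Form the square matrix with columns indexed by $0\leq a<|S|+j$, and with rows $(z^a)_a$ for $z\in S$ and $\big(\binom ab\big)_a$ for $0\leq b<j$. This is a confluent Vandermonde matrix of size at most $2n$, in which the node $1$ has multiplicity $j$. Its determinant has modulus $v\prod_{z\in S}|1-z|^j$. Since $\binom ab\leq\binom{2n}j\leq(2en/j)^j$, Hadamard's inequality bounds this modulus by $(2n)^nM^{2n}(2en/j)^{j^2}$. Therefore
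$$\prod_{z\in S}|1-z|\leq(2nM)^{6n/j}(2en/j)^j.$$
For $j=\lceil\sqrt{n\log(2nM)}\,\rceil=o(n)$ both factors are $e^{o(n)}$.
\end{proof}

\section{Trace formula for the norm one group}\label{sec:Trace}

Until the end of Section \ref{sec:Arch} we fix $t\in\cT$ and an open subgroup $V\subset K$, and $\chi$ denotes the quadratic character of $l/k$. The preimage $\Omega$ of $\B(2R)$ in $\SL(2,\K)$ consists of the matrices of operator norm at most $e^R$. Let $E_t$ be the mean value over $\Lambda_V\backslash\SL(2,\K)$ of the function
$$N_t(g):=|\{x\in\Lambda_V\mid\tr x=t,\ g^{-1}xg\in\Omega\}|.$$
Put $\Omega_\infty:=\Omega\times\prod_{\nu\mid\infty,\,\nu\neq\nu_1}A_\nu^1$, and
$$m_\infty:=\prod_{\nu\mid\infty}m_\nu,\qquad m_f:=\prod_\p(1-\chi(\p)/q)\,m_\p.$$
The last product converges by Lemma \ref{lem:Density} below.

\begin{lemma}\label{lem:Siegel}
We have $E_t\leq 2L(1,\chi)\,\Delta_k^{-1}N_A^{-1}\,m_\infty(\Omega_\infty)\,m_f(V)$.
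\end{lemma}
\begin{proof}
Let $\Phi$ be the characteristic function of $\Omega_\infty\times V$. Strong approximation \cite[Theorem 7.7.5]{MaRe} gives $\bH(\A_f)=\bH(k)V$, so $\Lambda_V\backslash\SL(2,\K)$ is the quotient of $\bH(k)\backslash\bH(\A)$ by the compact group $V\times\prod_{\nu\mid\infty,\,\nu\neq\nu_1}A_\nu^1$. The centralizer $\bT_x\subset\bH$ of any $x\in\bX(k)$ is isomorphic to the norm one torus of $l/k$. Unfolding and using \eqref{eq:Tamagawa}, we get
$$E_t=\int_{\bH(k)\backslash\bH(\A)}\sum_{x\in\bX(k)}\Phi(g^{-1}xg)\,dg=2\sum_{[x]}\int_{\bT_x(\A)\backslash\bH(\A)}\Phi(g^{-1}xg)\,dg,$$
where $[x]$ runs over the $\bH(k)$-conjugacy classes in $\bX(k)$.

Let $\omega_A$ be the volume form given by a $k$-basis of $A$. Comparing covolumes shows that $\prod_\nu|\omega_A|_\nu=N_A^{-1}\prod_\nu dx$. The forms $\omega_\bH/\omega_{\bT_x}$ and $\omega_A/(d\tr\wedge d\n)$ on $\bX\simeq\bT_x\backslash\bH$ are both invariant and defined over $k$, so they differ by a factor in $k^\times$. By the product formula, the integral attached to $[x]$ is the integral of $\Phi$ over the $\bH(\A)$-orbit of $x$ against the measure $L(1,\chi)\Delta_k^{-1}N_A^{-1}\,m_\infty\times m_f$.

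It remains to see that distinct classes have disjoint adelic orbits. By the Skolem--Noether theorem every element of $\bX(k)$ has the form $y^{-1}xy$ with $y\in A^\times$. It is $\bH(k)$-conjugate to $x$ if and only if $\n(y)$ is a norm from $l$. The same criterion holds over every completion, so the claim is Hasse's norm theorem for $l/k$.
\end{proof}

\section{Non-Archimedean estimates}\label{sec:NA}

The power saving in the index of $V$ comes from the next estimate. The subgroup $V$ is not assumed to be a product of local groups.

\begin{proposition}\label{prop:NA}
There is an absolute constant $c>0$ such that
$$m_f(V)\leq D(t)^5\,\zeta_k(2)^c\,N_A^{11/12}\,[K:V]^{-1/12}.$$
\end{proposition}

We first derive it from two local statements, which are proved in Sections \ref{sec:Density} and \ref{sec:Characters}.

\subsection{Proposition \ref{prop:NA}}
Call $\p$ \textbf{good} if $\iota_\p=0$ and $|\delta|_\p=1$. For $x\in K_\p$ and $\rho\in\Irr K_\p$ define the averaged character ratio
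$$w_\rho(x):=\frac1{\dim\rho}\int_{\cO_\p^\times}|\Tr\rho(uxu^{-1})|\,du\ \leq1,$$
where $du$ is the Haar probability measure.

\begin{lemma}\label{lem:Density}
We have $m_\p(K_\p)\leq6|\delta|_\p^{-1}$. If $\p$ is good, then $m_\p(K_\p)=1+\chi(\p)/q$.
\end{lemma}

\begin{lemma}\label{lem:Sum}
If $x\in K_\p$ has trace $t$, then
$$Z_\p(x):=\sum_{\rho\in\Irr K_\p}(\dim\rho)^2w_\rho(x)^{12}=1+O\big(|\delta|_\p^{-36}q^{12\iota-3}\big).$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:NA}]
For $x\in K$ let $P(x)$ be the probability that $uxu^{-1}\in V$, where $u$ is Haar random in $U:=\prod_\p\cO_\p^\times$. The measure $m_f$ is invariant under conjugation by $U$, so $m_f(V)=\int_KP\,dm_f$.

Every $\rho\in\Irr K$ is a tensor product of local representations $\rho_\p$, and we put $w_\rho(x):=\prod_\p w_{\rho_\p}(x_\p)$. Let $a_\rho\leq\dim\rho$ be the multiplicity of $\rho$ in $\CC[K/V]$. Since $K\subset U$, the number $P(x)$ is the average over $u$ of the proportion of points of $K/V$ fixed by $uxu^{-1}$. Decomposing the permutation character gives
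$$P(x)\leq\sum_{\rho\in\Irr K}\frac{a_\rho\dim\rho}{[K:V]}\,w_\rho(x).$$
The coefficients add up to $1$. By Jensen's inequality,
$$P(x)^{12}\leq\sum_{\rho\in\Irr K}\frac{(\dim\rho)^2}{[K:V]}\,w_\rho(x)^{12}=\frac1{[K:V]}\prod_\p Z_\p(x_\p).$$
Hence $m_f(V)\leq[K:V]^{-1/12}\prod_\p b_\p$, where $b_\p:=(1-\chi(\p)/q)\int_{K_\p}Z_\p^{1/12}\,dm_\p$.

If $\p$ is good, the two lemmas give $b_\p\leq1+O(q^{-3})$. Otherwise $\iota=1$ or $|\delta|_\p\leq q^{-1}$, and they give
$$b_\p\ll|\delta|_\p^{-4}q^{9\iota/12}\leq|\delta|_\p^{-5}q^{11\iota/12}\cdot q^{-1/6}.$$
For any $c_0>0$ we have $c_0q^{-1/6}\leq1+c_0^{12}q^{-2}$. So there is an absolute $c$ such that, for every $\p$,
$$b_\p\leq|\delta|_\p^{-5}q^{11\iota/12}(1+cq^{-2})\leq|\delta|_\p^{-5}q^{11\iota/12}(1-q^{-2})^{-c}.$$
Take the product over $\p$ and use $\prod_\p|\delta|_\p^{-1}=|\N_{k/\Q}(\delta)|\leq D(t)$.
\end{proof}

\subsection{Local densities}\label{sec:Density}
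\begin{proof}[Proof of Lemma \ref{lem:Density}]
Since $\tr\cO_\p=\ok_\p$, the coordinates in \eqref{eq:Fibre} can be chosen so as to identify $\{x\in\cO_\p\mid\tr x=t\}$ with $\ok_\p^3$. At a point $x\in K_\p$ of trace $t$, the derivative of $\n$ in the integral trace zero direction $x-\bar x$ is $\tr(\bar x(x-\bar x))=-\delta$. Hence $|\partial\n/\partial z_i|_\p\geq|\delta|_\p$ for some $i$. By \eqref{eq:Fibre}, each of the three values of $i$ contributes at most $2|\delta|_\p^{-1}$.

If $\p$ is good, the quadric is thus smooth modulo $\p$. By Hensel's lemma, $m_\p(K_\p)$ is $q^{-2}$ times the number of matrices over $\F_q$ with the separable characteristic polynomial $X^2-tX+1$. This number is $q(q+\chi(\p))$.
\end{proof}

\subsection{Character ratios}\label{sec:Characters}
In this subsection we write $F=k_\p$, and we drop the subscript $\p$ from $\ok_\p$, $\cO_\p$, $K_\p$ and $|\cdot|_\p$. Put $K(0):=K$ and $K(n):=K\cap(1+\varpi^n\cO)$ for $n\geq1$. The \textbf{level} of $\rho\in\Irr K$ is the least $n$ such that $\rho$ is trivial on $K(n)$. The group $K/K(n)$ lies in the kernel of the surjection $\n\colon(\cO/\varpi^n\cO)^\times\to(\ok/\varpi^n\ok)^\times$, so
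\begin{equation}\label{eq:Order}
\sum_{\rho\text{ of level}\,\leq\,n}(\dim\rho)^2=|K/K(n)|\leq2q^{3n}.
\end{equation}

\begin{lemma}\label{lem:Ratio}
Let $x\in K$ have trace $t$, let $\rho\in\Irr K$ have level $n\geq2$, and put $r=\lfloor n/2\rfloor$. Then
$$w_\rho(x)\leq6|\delta|^{-3}q^{\iota-r}.$$
\end{lemma}
\begin{proof}
We may assume that $|\delta|>q^{-r}$, since otherwise the bound exceeds $1$.

\textbf{Step 1.} \emph{Reduction to the stabilizer of a character.} Let $\cO^0$ be the trace zero part of $\cO$. We have $\n(1+\varpi^{n-r}z)\equiv1+\varpi^{n-r}\tr z$ modulo $\varpi^n$. By the first property in Section \ref{sec:Quat}, the map $1+\varpi^{n-r}z\mapsto z$ is therefore an isomorphism
$$K(n-r)/K(n)\simeq\cO^0/\varpi^r\cO^0,$$
compatible with conjugation by $K$. Decompose $\rho$ into the eigenspaces of the characters $\psi$ of this abelian group. Every $\psi$ that occurs is non-trivial on $K(n-1)$, because the $K(n-1)$-fixed vectors form a proper subrepresentation of $\rho$. An element $b\in K$ permutes the eigenspaces, so $|\Tr\rho(b)|$ is at most the total dimension of those it preserves. It is thus enough to show, for each such $\psi$, that $uxu^{-1}$ fixes $\psi$ with probability at most $6|\delta|^{-3}q^{\iota-r}$.

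Choose a character $\psi_0$ of $F$ that is trivial on $\ok$ but not on $\varpi^{-1}\ok$. Then $\psi(z)=\psi_0(\varpi^{-r}\tr(yz))$ for some $y\in\cO^\#$. Since $\cO^0$ is a direct summand of $\cO$, the set of $y'\in A_\p$ with $\tr(y'\cO^0)\subset\ok$ is $F+\cO^\#$. Hence $\psi$ determines $y$ modulo $F+J$, where $J:=\varpi^r\cO^\#$. Non-triviality on $K(n-1)$ means that
\begin{equation}\label{eq:Primitive}
y\notin F+\varpi\cO^\#.
\end{equation}

\textbf{Step 2.} \emph{If $a,b\in K$ have trace $t$ and fix $\psi$, then $[b,a]\in\delta^{-1}J$.} We have $aya^{-1}-y\in F+J$. Hence $[a,y]\in Fa+J$ and $[a,[a,y]]\in J$. As $\delta\neq0$, we can write $y=y_0+y_1$ with $y_0\in F[a]$ and $y_1$ orthogonal to $F[a]$. Then $y_1a=\bar ay_1$, so
$$[a,[a,y]]=(a-\bar a)^2y_1=\delta y_1.$$
It follows that $\delta y\in F+\beta a+J$ for some $\beta\in F$. Here $|\beta|\geq|\delta|$, as otherwise division by $\delta$ would contradict \eqref{eq:Primitive}. In the same way $\delta y\in F[b]+J$. Therefore $\beta a\in F[b]+J$ and $\beta[b,a]\in J$, which proves the claim.

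\textbf{Step 3.} \emph{For such $a,b$, one of $b-a$ and $b-\bar a$ lies in $\delta^{-2}J$.} The relations $b^2=tb-1$, $\bar a=t-a$ and $a\bar a=1$ give the identities
$$(b-a)(b-\bar a)=[b,a],\qquad\n(b-a)+\n(b-\bar a)=-\delta.$$
By the second, one of the two factors has norm of absolute value at least $|\delta|$, so its inverse lies in $\delta^{-1}\cO$. By the first identity and Step 2, the other factor lies in $\delta^{-2}J$.

\textbf{Step 4.} \emph{Conclusion.} Fix $a\in K$ of trace $t$ that fixes $\psi$; if there is none, the probability is zero. Suppose that $uxu^{-1}$ fixes $\psi$. By Step 3, one of $ux-au$ and $ux-\bar au$ lies in $\delta^{-2}J\subset\delta^{-2}\varpi^{r-\iota}\cO$.

These are linear conditions on $u\in\cO\simeq\ok^4$. The elements $x,a,\bar a$ all have eigenvalues $\lambda^{\pm1}$, so both maps $u\mapsto ux-au$ and $u\mapsto ux-\bar au$ have the eigenvalue $\lambda-\lambda^{-1}=\sqrt\delta$. The matrix of each therefore has an entry of absolute value at least $|\delta|^{1/2}\geq|\delta|$. Once the other three coordinates of $u$ are fixed, each condition confines the corresponding coordinate to a ball of radius $|\delta|^{-3}q^{\iota-r}$. So the admissible $u$ make up a proportion at most $2|\delta|^{-3}q^{\iota-r}$ of $\cO$. The units make up at least $3/8$ of $\cO$, and the lemma follows.
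\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Sum}]
The trivial representation contributes $1$. Group the levels $2r$ and $2r+1$ together. By \eqref{eq:Order} and Lemma \ref{lem:Ratio}, the levels $n\geq2$ contribute at most
$$\sum_{r\geq1}2q^{6r+3}\big(6|\delta|^{-3}q^{\iota-r}\big)^{12}\ll|\delta|^{-36}q^{12\iota-3}.$$
Level $1$ contributes at most $2q^3$, which is enough unless $\p$ is good. In that case $K/K(1)=\SL(2,\F_q)$, and an element of trace $t$ in this group has a centralizer of order $q\pm1$. By column orthogonality, $|\Tr\rho(uxu^{-1})|^2\leq q+1$. By a classical result of Frobenius, non-trivial irreducible representations of $\SL(2,\F_q)$ have dimension at least $(q-1)/2$. So $w_\rho(x)\ll q^{-1/2}$, and level $1$ contributes $O(q^{-3})$.
\end{proof}

\section{Archimedean estimates and the $L$-value}\label{sec:Arch}

\begin{lemma}\label{lem:Arch}
We have $m_\infty(\Omega_\infty)\ll e^{2R}(2\pi)^dD(t)^{1/2}$.
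\end{lemma}
\begin{proof}
At an Archimedean place $\nu\neq\nu_1$ write $x=t/2+z$, where $z\in\R^3$ is a pure quaternion. Then $dx/d\tr=2\,dz$ and $\n(x)=t^2/4+|z|^2$. The total mass of $m_\nu$ is the derivative of $2\cdot\frac43\pi s^{3/2}$ at $s=1-t^2/4$, which equals $2\pi|\delta|_\nu^{1/2}$.

At $\nu_1$ write $x=\left(\begin{smallmatrix}t/2+z_1&z_2\\z_3&t/2-z_1\end{smallmatrix}\right)$, so that $\n(x)=t^2/4-z_1^2-z_2z_3$. The largest partial derivative has modulus at least $\max_i|z_i|$, and $\max_i|z_i|\leq e^R$ on $\Omega$. By \eqref{eq:Fibre},
\[
m_{\nu_1}(\Omega)\ll\int_{z,z'\in\K,\ |z|,|z'|\leq e^R}\frac{dz\,dz'}{\max\{|z|,|z'|\}^{[\K:\R]}}\ll e^{[\K:\R]R}.\qedhere
\]
\end{proof}

The last factor is handled by the usual convexity bound. We include the proof to show that it is uniform in $d$.

\begin{lemma}\label{lem:L}
For $1<\sigma\leq2$ we have $L(1,\chi)\leq(\Delta_kD(t))^{(\sigma-1)/2}\zeta_k(\sigma)$.
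\end{lemma}
\begin{proof}
The relative discriminant $\Delta_{l/k}$ divides $\delta$, so $Q:=\Delta_k\N_{k/\Q}(\Delta_{l/k})\leq\Delta_kD(t)$. Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. For suitable $a_1,\ldots,a_d\in\{0,1\}$, Hecke's completed $L$-function
$$\xi(s)=Q^{s/2}L(s,\chi)\prod_{i=1}^d\Gamma_\R(s+a_i)$$
is entire, is bounded in vertical strips, and satisfies $\xi(s)=\xi(1-s)$ \cite[Chapter XIV]{Lang}. By the Phragm\'en--Lindel\"of principle,
$$\xi(1)\leq\sup_{\operatorname{Re}s=\sigma}|\xi(s)|\leq Q^{\sigma/2}\zeta_k(\sigma)\prod_{i=1}^d\Gamma_\R(\sigma+a_i).$$
The lemma follows because $\Gamma_\R$ decreases on $[1,3]$.
\end{proof}

\section{Proof of the main estimate}\label{sec:Proof}

Let $c$ be the constant of Proposition \ref{prop:NA}. Let $\eta$ be given by Proposition \ref{prop:Small} for $\sigma=1.001$ and $\varepsilon=0.001/(c+11)$. We may assume that $C\geq1$. Put $R=\eta d+C$, and choose $\cO$ and $V$ as in Lemma \ref{lem:Square}.

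\subsection{Upper bound on the trace}
Suppose that $\gamma\in\Gamma\cap W$ and $g^{-1}\gamma g\in\B(R)$. Then $g^{-1}\gamma^2g\in\B(2R)$, so $g^{-1}x_\gamma g\in\Omega$. The eigenvalues $\lambda^{\pm1}$ of $x_\gamma$ are algebraic integers of modulus at most $e^R$, and they are not roots of unity. At an Archimedean place $\nu\neq\nu_1$ we have $|\tr x_\gamma|_\nu\leq2$, because $A$ is ramified there. By Kronecker's theorem $|\lambda|\neq1$. Thus $\tr x_\gamma\in\cT$. In particular $I(\Gamma,R)=0$ if $\cT=\emptyset$, and we assume from now on that $\cT\neq\emptyset$.

Since $\gamma\mapsto x_\gamma$ is injective, the integrand of \eqref{eq:I} is at most $\sum_{t\in\cT}N_t(g)$, where $N_t$ is defined for $g\in G$ by the same formula as before. Both functions are left invariant under the intersection of $\Gamma$ with the image of $\Lambda_V$, and mean values do not change on passing to a subgroup of finite index. Moreover, $N_t$ is right invariant under the stabilizer of the base point, which meets every component of $G$. Its mean over $G$ is therefore $E_t$. Lemma \ref{lem:Siegel}, Proposition \ref{prop:NA} and Lemmas \ref{lem:Arch} and \ref{lem:L} now give
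\begin{equation}\label{eq:Final}
\frac{I(\Gamma,R)}{\Vol(\Gamma\backslash G)}\leq\sum_{t\in\cT}E_t\ll\Xi^{c+10}\,(2\pi)^d\,\Delta_k^{-0.9995}\,\big(N_A[K:V]\big)^{-1/12}.
\end{equation}
By Proposition \ref{prop:Small} we have $\Xi^{c+11}\ll_Ce^{0.001d}$.

\subsection{Comparison with the volume and conclusion}
Odlyzko \cite{Odl} proved that a number field of degree $d$ with $r_1$ real and $r_2$ complex places satisfies $\Delta_k^{1/d}\geq60^{r_1/d}22^{2r_2/d}+o(1)$ as $d\to\infty$. Here $r_2\leq1$ and $\log60>4.094$, so
\begin{equation}\label{eq:Odlyzko}
\Delta_k\gg e^{4.094d}.
\end{equation}
Since $0.001+\log2\pi<1.84<0.4995\cdot4.094$, the right hand side of \eqref{eq:Final} is $\ll_C\Delta_k^{-1/2}$. This is the first bound of Theorem \ref{thm:Main}.

Now let $\Gamma$ be congruence. It contains the image of $\Lambda_V$, and $[\cO^1:\Lambda_V]\leq[K:V]$. By \eqref{eq:Borel},
$$\Vol(\Gamma\backslash G)\ll N_A[K:V]\,\Delta_k^{3/2}\zeta_k(2)(2\pi)^{-2d}.$$
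Using this to eliminate $N_A[K:V]$ from \eqref{eq:Final}, we obtain
$$\frac{I(\Gamma,R)}{\Vol(\Gamma\backslash G)^{11/12}}\ll\Xi^{c+11}(2\pi)^{5d/6}\Delta_k^{-0.8745}\ll_C\Delta_k^{-1/2}.$$
The last step follows from \eqref{eq:Odlyzko}, because $0.001+\frac56\log2\pi<1.533<0.3745\cdot4.094$. This is the second bound, and Theorem \ref{thm:Main} is proved.\qed

\end{document}
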